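\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathrm E}
\newcommand{\Le}{\mathrm L}
\newcommand{\Ho}{\mathrm H}
\newcommand{\So}{\mathrm W}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
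\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stress regularity in frictional plasticity]{On the regularity of stresses in three-dimensional Mohr--Coulomb and Drucker--Prager plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stress in three-dimensional quasistatic perfect plasticity has locally square integrable spatial derivatives for the Mohr--Coulomb and Drucker--Prager criteria, for all values of the friction parameters. Previously, this was known for planar bodies. The obstruction in three dimensions is the product of the unbounded stress and the plastic strain rate, which is only a measure. We approximate this nonlinear trace expression by bulk integrals and show that their increments are summable over all scales. The argument uses no bound on the full velocity gradient. As a consequence, the flow rule holds pointwise, also on the singular part of the plastic strain rate.
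\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Perfect plasticity with internal friction}
Soils, rocks and concrete sustain more shear when they are compressed. Their standard description at small strains is the Prandtl--Reuss system with a pressure dependent yield criterion. On a body $\Omega\subset\R^3$ and a time interval $(0,T)$, one looks for a velocity $v$, a stress $\sigma$ and a plastic strain rate $q$ such that
\begin{equation}\label{eq:PR}
\E v=\A\dot\sigma+q,\qquad -\di\sigma=f,\qquad \sigma\in\mathcal K,\qquad q\in N_{\mathcal K}(\sigma).
\end{equation}
Here $\E v=\frac12(\nabla v+\nabla v^\top)$, $\A$ is the elastic compliance, $f$ is the body force, and $N_{\mathcal K}$ is the normal cone to the convex set $\mathcal K$ of admissible stresses. The two classical choices of $\mathcal K$ are given by
\begin{align}
(1+\sin\phi)\,\sigma_{\max}-(1-\sin\phi)\,\sigma_{\min}&\le 2k\cos\phi &&\text{(Mohr--Coulomb)},\label{eq:MC}\\
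|\sigma_D|+\tfrac{\beta}{3}\tr\sigma&\le k&&\text{(Drucker--Prager)}.\label{eq:DP}
\end{align}
In these formulas, $\sigma_{\max}$ and $\sigma_{\min}$ are the extreme eigenvalues of $\sigma$, and $\sigma_D$ is its trace-free part. The parameters $0<\phi<\frac\pi2$ and $\beta>0$ measure friction, and $k\ge0$ measures cohesion.

The natural estimates for \eqref{eq:PR} control $q$ only as a measure, and the velocity may jump; see \cite{Suquet,Temam,DDM}. The stress is expected to behave better. For the von Mises criterion, the interior regularity $\sigma\in\Ho^1_\loc$ goes back to Seregin (see \cite{FS}) and to Bensoussan \& Frehse \cite{BF}; see also Demyanov \cite{Dem} and L\"obach \cite{Loe}. Babadjian, Giacomini \& Mora \cite{BGM} extended it to pressure insensitive criteria with $\mathrm C^2$, positively curved sections. In all these cases $\sigma_D$ is bounded and $\tr q=0$.

Both properties are lost for \eqref{eq:MC} and \eqref{eq:DP}. The static problem with a pressure dependent criterion was studied by Seregin \cite{Ser}. For the evolution, the closest result is due to Babadjian \& Mora \cite{BM}. They proved $\Ho^1_\loc$-regularity of the stress for \emph{planar} bodies, where the two criteria coincide. To our knowledge, the three-dimensional case has remained open for both criteria. It is settled in this paper.

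\subsection{Main results and outline of the paper}
The precise hypotheses are collected in Section \ref{sec:main}. Informally, we prove the following.
\begin{itemize}
\item \textbf{Main result} (Theorems \ref{thm:main} and \ref{thm:flow}). \emph{Let $\mathcal K$ be given by \eqref{eq:MC} or \eqref{eq:DP}, with arbitrary parameters. Assume the safe load condition, that $f$ is locally Lipschitz in space, and that $\sigma(0)\in\Ho^1_\loc(\Omega)$. Then the stress in \eqref{eq:PR} belongs to $\Le^\infty(0,T;\Ho^1_\loc(\Omega))$. Its precise representative is locally integrable with respect to $|q|$ and satisfies the flow rule $|q|$-almost everywhere in $\Omega$.}
\end{itemize}
Three aspects of this statement deserve comment.

(i) \textbf{The role of the pressure.} Any localization of the differentiated system produces the integral of $|\sigma||q|$. The energy does not control it, since $\sigma$ is unbounded on the plastic zone. In the plane one can exploit the embedding $\BD\hookrightarrow\Le^2$. In three dimensions only $\BD\hookrightarrow\Le^{3/2}$ is available, and Remark \ref{rem:cavity} shows that the loss is genuine.

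(ii) \textbf{Bulk approximation.} Our approach has some resemblance to the treatment of Hibler's sea ice model by Denk, Gmeineder \& Hieber \cite{DGH}. Within a viscous approximation of an evolutionary variational inequality, they replace a nonlinear trace expression by bulk integrals over thin layers. They estimate the error through the symmetric gradient alone, so that Ornstein's Non-Inequality \cite{Orn} does not interfere. In \cite{DGH}, the trace is that of the velocity on $\partial\Omega$. Here, it is that of the stress on the measure $q$. As this measure is not carried by a known surface, our estimates rest on a cancellation between equilibrium, compatibility and the flow rule. The outcome, Theorem \ref{thm:bulk}, is the core of the paper.

(iii) \textbf{Scope.} The elasticity tensor may be anisotropic, and the boundary conditions may be mixed. The proof also covers all isotropic cones with uniformly convex section, as well as no-tension materials. We make no assertion on regularity up to the boundary, or on cones outside the class of Definition \ref{def:cone}.

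Section \ref{sec:cones} discusses the yield criteria, and Section \ref{sec:prelim} gathers auxiliary results. The bulk approximation is carried out in Section \ref{sec:bulk}. Sections \ref{sec:main} and \ref{sec:flow} contain the regularity theorem and the flow rule.

\section{On the yield criteria and the role of the pressure}\label{sec:cones}

\subsection{Frictional cones}
Let $\Sy=\R^{3\times3}_{\mathrm{sym}}$, with inner product $\sigma:\tau=\tr(\sigma\tau)$ and identity $I$. A \emph{frictional cone} is a closed convex cone $K\subset\Sy$ which contains $-I$ in its interior and is isotropic, meaning that $QKQ^\top=K$ for all $Q\in\mathrm O(3)$. Its polar cone is
\[
K^\circ=\{\gamma\in\Sy\colon s:\gamma\le0\text{ for all }s\in K\},
\]
and $N_K(s)=\{\gamma\in K^\circ\colon s:\gamma=0\}$ for $s\in K$. Testing with $s=-I+\theta\gamma/|\gamma|$ for small $\theta>0$ gives
\begin{equation}\label{eq:dilatancy}
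|\gamma|\le c\tr\gamma\qquad\text{for all }\gamma\in K^\circ .
\end{equation}

\begin{definition}[Admissible cones]\label{def:cone}
A frictional cone $K$ is \emph{admissible} if at least one of the following holds.
\begin{enumerate}[label={\rm(K\arabic*)}]
\item\label{K1} There are a Lipschitz function $m\colon K\to[0,\infty)$, a Borel map $L\colon K^\circ\to\R^{3\times3}$ and $c>0$ such that, for all $s\in K$ and $\gamma\in K^\circ$, we have $c^{-1}|s|\le m(s)\le c|s|$, $|L(\gamma)|\le c|\gamma|$ and
\begin{equation}\label{eq:factor}
|m(s)\gamma-sL(\gamma)|^2\le c\,|s|\,|\gamma|\,(-s:\gamma).
\end{equation}
\item\label{K2} The matrix $-\diag(2,1,1)$ lies in the interior of $K$.
\end{enumerate}
\end{definition}

In \eqref{eq:factor}, $sL(\gamma)$ is a matrix product. The condition says that the scalar $m(s)$ can be traded for the matrix $s$ whenever $\gamma$ is almost normal to $K$ at $s$.

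\subsection{The classical criteria}
The sets \eqref{eq:MC} and \eqref{eq:DP} have the form $aI+K$ with $a=k\cot\phi$ and $a=k/\beta$, respectively. The corresponding cones appear in the next proposition, where $N=\frac{1+\sin\phi}{1-\sin\phi}$ for \eqref{eq:MC}.

We call a compact convex set $\mathcal B$ of trace-free symmetric matrices \emph{uniformly convex} if there is $\theta>0$ with the following property. Whenever $\nu$ is trace-free and $b$ maximizes $b'\mapsto\nu:b'$ over $\mathcal B$, then
\begin{equation}\label{eq:uc}
\nu:(b-b')\ge\theta|\nu||b-b'|^2\qquad\text{for all }b'\in\mathcal B.
\end{equation}
Such a set is strictly convex. The ball of radius $\beta$ satisfies \eqref{eq:uc} with $\theta=1/(2\beta)$.

\begin{proposition}\label{prop:examples}
The following cones are admissible.
\begin{enumerate}
\item The Mohr--Coulomb cone $K=\{s\colon Ns_{\max}\le s_{\min}\}$, for every $N>1$.
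\item The cone $K=\{m(-I+b)\colon m\ge0,\ b\in\mathcal B\}$, where $\mathcal B$ is isotropic, uniformly convex and a neighbourhood of $0$ in the trace-free matrices. This includes the Drucker--Prager cone for every $\beta>0$.
\item The no-tension cone $K=\{s\colon s_{\max}\le0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On (a). Put $m=m(s)=-s_{\max}$. For $s\in K$ we have $m\ge0$, and the eigenvalues of $-s$ lie in $[m,Nm]$. Hence $m$ is comparable to $|s|$, and the matrices
\[
U=-s-mI,\qquad W=s+NmI
\]
are positive semidefinite. Split $\gamma\in K^\circ$ into its positive and negative parts, $\gamma=\gamma^+-\gamma^-$. Let $P$ be the orthogonal projection onto the range of $\gamma^-$. Then $-(I-P)-NP\in K$, and so $\tr\gamma^+\ge N\tr\gamma^-$. Therefore
\[
-s:\gamma=U:\gamma^++W:\gamma^-+m(\tr\gamma^+-N\tr\gamma^-)\ge U:\gamma^++W:\gamma^- .
\]
With $L(\gamma)=-\gamma^++N^{-1}\gamma^-$ we compute
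\[
m\gamma-sL(\gamma)=-U\gamma^+-N^{-1}W\gamma^- .
\]
For positive semidefinite $U$ and $G$, writing $UG=U^{1/2}(U^{1/2}G^{1/2})G^{1/2}$ shows that $|UG|^2\le(\tr U)(\tr G)(U:G)$. This proves \eqref{eq:factor}.

On (b). Suppose first that all eigenvalues of all $b\in\mathcal B$ are less than $1$. Then $(-I+b)^{-1}$ is bounded on $\mathcal B$. Put $m(s)=-\frac13\tr s$. Given $\gamma\in K^\circ$, let $b$ be the maximizer of $b'\mapsto\gamma_D:b'$ over $\mathcal B$, with $b=0$ if $\gamma_D=0$. Put
\[
L(\gamma)=(-I+b)^{-1}\gamma,\qquad t=\tr\gamma-\gamma_D:b\ge0 .
\]
For $s=m(-I+b')\in K$, inequality \eqref{eq:uc} yields
\[
-s:\gamma=m\big(t+\gamma_D:(b-b')\big)\ge m\big(t+\theta|\gamma_D||b-b'|^2\big).
\]
By \eqref{eq:dilatancy}, $|\gamma|\le c(t+|\gamma_D|)$. As $\mathcal B$ is bounded, it follows that $m|\gamma||b-b'|^2\le c(-s:\gamma)$. Since $m\gamma-sL(\gamma)=m(b-b')L(\gamma)$, we obtain \ref{K1}.

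Otherwise, $\mathcal B$ contains some $\diag(b_1,b_2,b_3)$ with $b_1\le b_2\le b_3$ and $b_3\ge1$. Then $b_1\le-\frac12$. Put $b^*=\diag(-\frac12,\frac14,\frac14)$. The midpoint of $\diag(b_1,b_2,b_3)$ and $\diag(b_1,b_3,b_2)$ is $-2b_1b^*$, and it lies in $\mathcal B$. If $b_1<-\frac12$, then $b^*$ is an interior point of $\mathcal B$ because $0$ is. If $b_1=-\frac12$, then $b_2\ne b_3$, and $b^*$ is an interior point by strict convexity. Since $-\diag(2,1,1)=\frac43(-I+b^*)$, condition \ref{K2} holds.

Assertion (c) is immediate from \ref{K2}.
\end{proof}

\subsection{Strategy and the main obstruction}
We relax the constraint by a viscous law and differentiate the relaxed system in space. Isotropy reduces the localization errors to the integral of $|\sigma||q|$. We then bound this integral \emph{linearly} in the $\Ho^1$-norm of $\sigma$, at each fixed time, so that it can be absorbed. The following example shows that such a bound cannot be read off from the size of the fields and the pointwise equations.

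\begin{remark}[An expanding cavity]\label{rem:cavity}
Let $K$ be the Mohr--Coulomb cone with $1<N<\frac43$. Put $\lambda=2-\frac2N\in(0,\frac12)$, $\hat x=x/|x|$ and
\[
\sigma=-|x|^{-\lambda}\big(\hat x\otimes\hat x+\tfrac1N(I-\hat x\otimes\hat x)\big),\qquad v=|x|^{\lambda-2}\hat x .
\]
Then $\sigma\in\Ho^1_\loc(\R^3)$, $\di\sigma=0$, $\sigma\in K$ and $v\in\So^{1,1}_\loc(\R^3)$. Moreover,
\[
\E v=|x|^{\lambda-3}\big(I-\hat x\otimes\hat x-\tfrac2N\hat x\otimes\hat x\big)\in N_K(\sigma)\qquad\text{for }x\neq0 .
\]
Yet $v\notin\Le^2_\loc$, and $|\sigma||\E v|=c|x|^{-3}$ is not locally integrable. Here $\di(\sigma v)$ is a non-zero multiple of the Dirac mass at $0$, whereas $\sigma:\E v=0$ a.e. Viscous solutions have no such point sources of energy, and Step 1 in the proof of Theorem \ref{thm:bulk} makes this quantitative.
\end{remark}

\section{Function spaces and auxiliary results}\label{sec:prelim}

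\subsection{General notation}
We write $\|\cdot\|_p$ for $\Le^p$-norms and suppress target spaces. Repeated indices are summed. We put $a\otimes b=ab^\top$ and $[X,Y]=XY-YX$. The letter $c$ stands for constants that may change from line to line. They never depend on the viscosity $\eps$, unless this is indicated.

\subsection{Functions of bounded deformation}
The space $\BD(\Omega)$ consists of all $v\in\Le^1(\Omega;\R^3)$ for which $\E v$ is a finite measure. We use the following known facts; see \cite{Temam} for (a), \cite{ACD} for (b), \cite{EG} for (c) and \cite[Lemma 6.1]{Giusti} for (d).

\begin{lemma}\label{lem:known}
Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be a Borel set with $\mathscr H^2(\Gamma)>0$. Put $V=\{\varphi\in\Ho^1(\Omega;\R^3)\colon\varphi=0\text{ on }\Gamma\}$.
\begin{enumerate}
\item For $\varphi\in V$, we have $\|\varphi\|_{\Ho^1}\le c\|\E\varphi\|_2$ and $\|\varphi\|_{3/2}\le c\|\E\varphi\|_1$.
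\item If $v\in\BD(\Omega)$, then $|\E v|$ vanishes on $\mathscr H^2$-null sets.
\item If $\sigma\in\Ho^1_\loc(\Omega)$, then $\mathscr H^2$-a.e.\ point is a Lebesgue point of $\sigma$. We denote the Lebesgue value by $\sigma^*$.
\item Let $G\colon[R_0,2R_0]\to[0,\infty)$ be bounded, and suppose that $G(r)\le\frac12G(R)+C(R-r)^{-\ell}$ whenever $r<R$. Then $G(R_0)\le c(\ell)CR_0^{-\ell}$.
\end{enumerate}
\end{lemma}

\subsection{The viscous law}
Let $K$ be a frictional cone and $\eps>0$. With the nearest point projection $\Pi_K$, we associate to $\sigma\in\Sy$ the matrices
\begin{equation}\label{eq:visc}
s=\Pi_K\sigma,\qquad \gamma=\Lambda_\eps(\sigma)=\eps^{-1}(\sigma-\Pi_K\sigma).
\end{equation}
The map $\Lambda_\eps$ is the gradient of the convex function $\dist(\cdot,K)^2/(2\eps)$. It is Lipschitz and monotone, and
\begin{equation}\label{eq:moreau}
\sigma=s+\eps\gamma,\qquad s\in K,\qquad\gamma\in K^\circ,\qquad s:\gamma=0 .
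\end{equation}
The following consequence of isotropy is proved in the Appendix.

\begin{lemma}\label{lem:rot}
Let $\sigma\in\Ho^1_\loc(\Omega;\Sy)$ and $\gamma=\Lambda_\eps(\sigma)$. At a.e.\ point of $\Omega$ and for all $\xi\in\R^3$,
\[
4\big(\gamma_{ik}\,\partial_k\sigma_{ij}\,\xi_j-\gamma\xi\cdot\di\sigma\big)\le\partial_k\sigma:\partial_k\gamma+16|\xi|^2|\sigma||\gamma| .
\]
\end{lemma}

\section{Bulk approximation of the stress--strain product}\label{sec:bulk}

Time plays no role in this section. Fix $0<R_0\le1$ and concentric balls $B_r\subset B_R$ with $R_0\le r<R\le2R_0$, and put $\delta=R-r$. By $c_\delta$ we denote constants of the form $c\delta^{-\ell}$, where $c$ and $\ell$ depend only on $K$ and $R_0$.

We choose smooth cut-offs with values in $[0,1]$ and gradients bounded by $c/\delta$ such that
\[
\zeta=1\text{ on }B_r,\quad\spt\zeta\subset B_{r+\delta/4},\qquad\chi=1\text{ on }B_{r+3\delta/4},\quad\spt\chi\subset B_R .
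\]
Let $\rho\ge0$ be a smooth radial mollifier which is supported in $\overline B_1$ and positive on $\overline B_{1/2}$. For $j\ge0$ we put $r_j=2^{-j}\delta/4$ and $\rho_j=r_j^{-3}\rho(\cdot/r_j)$. On $\spt\zeta$, convolution with $\rho_j$ only involves points at which $\chi=1$.

\begin{theorem}[Bulk approximation]\label{thm:bulk}
Let $K$ be admissible and $\eps>0$. Let $\sigma\in\Ho^1(B_R;\Sy)$ and $v\in\Ho^1(B_R;\R^3)$, and suppose that $f=-\di\sigma\in\So^{1,\infty}(B_R)$. Define $s$ and $\gamma$ by \eqref{eq:visc}, and put $e=\E v-\gamma$. With all norms taken over $B_R$, let
\begin{equation}\label{eq:Theta}
S=\|\sigma\|_{\Ho^1}+\|f\|_{\So^{1,\infty}},\qquad M=\|v\|_{3/2}+\|e\|_2+\|\gamma\|_1,\qquad\Theta=SM+\eps\|\gamma\|_2^2 .
\end{equation}
Then, for all $j\ge0$,
\begin{align}
0\le-\int\zeta\,(\rho_j*s):\gamma\dif x&\le c_\delta\,r_j^{1/2}\,\Theta,\label{eq:defect}\\
\int\zeta\,(\rho_j*|\sigma|)\,|\gamma|\dif x&\le c_\delta\,\Theta .\label{eq:bulk}
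\end{align}
In particular,
\begin{equation}\label{eq:product}
\int_{B_r}|\sigma||\gamma|\dif x\le c_\delta\,\Theta .
\end{equation}
\end{theorem}

\begin{proof}
Since $\sigma,\gamma\in\Le^2(B_R)$, inequality \eqref{eq:product} follows from \eqref{eq:bulk} as $j\to\infty$. We repeatedly use that $\|\chi\sigma\|_{\Ho^1(\R^3)}\le c_\delta S$.

\emph{Step 1. The flow rule is stable under translations.} Let $|h|\le\delta/4$, and write $\sigma_h=\sigma(\cdot+h)$, and similarly for the other fields. By \eqref{eq:moreau},
\[
0\le-s_h:\gamma=(s-s_h):\gamma=(\sigma-\sigma_h):(\E v-e)+\eps(\gamma_h-\gamma):\gamma .
\]
The last term is at most $\frac\eps2(|\gamma_h|^2-|\gamma|^2)$. We multiply by $\zeta$, integrate by parts and change variables. This gives
\begin{align*}
-\int\zeta\,s_h:\gamma\dif x&\le\int\zeta\,(f-f_h)\cdot v\dif x-\int(\sigma-\sigma_h):(v\otimes\nabla\zeta+\zeta e)\dif x\\
&\quad+\frac\eps2\int(\zeta_{-h}-\zeta)|\gamma|^2\dif x .
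\end{align*}
On $\spt\zeta$ we have $|f-f_h|\le|h|S$, $\|\sigma-\sigma_h\|_2\le c_\delta|h|S$ and $\|\sigma-\sigma_h\|_6\le c_\delta S$. By interpolation, $\|\sigma-\sigma_h\|_3\le c_\delta|h|^{1/2}S$. H\"older's inequality therefore bounds the right-hand side by $c_\delta|h|^{1/2}\Theta$. Averaging against the even kernel $\rho_j(h)$ proves \eqref{eq:defect}.

In Steps 2--4 we prove \eqref{eq:bulk} under condition \ref{K1}.

\emph{Step 2. Bulk integrals and their increments.} Put $\mu=\chi\,m(s)$. Since $m\circ\Pi_K$ is Lipschitz and vanishes at $0$, we have $\|\mu\|_{\Ho^1(\R^3)}\le c_\delta S$. Define
\[
X_j=\int\zeta\,(\rho_j*\mu)\tr\gamma\dif x\ge0,\qquad X^*=\sup_{j\ge0}X_j .
\]
Note that $X^*\le c\|\mu\|_2\|\gamma\|_2<\infty$, and that $X_0+X_1\le c_\delta\|\mu\|_2\|\gamma\|_1\le c_\delta\Theta$.

The function $8\rho(2\,\cdot)-\rho$ is radial, has integral zero and is supported in $\overline B_1$. By Newton's theorem it equals $\Delta\kappa$ for a smooth $\kappa$ supported in $\overline B_1$. For $j\ge1$, the functions $\kappa_j=r_j^{-1}\kappa(\cdot/r_j)$ satisfy
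\begin{equation}\label{eq:kappa}
\Delta\kappa_j=\rho_{j+1}-\rho_j,\qquad|\nabla^2\kappa_j|\le c\rho_{j-1},\qquad\|\nabla\kappa_j\|_1\le cr_j .
\end{equation}
Fix $J\ge2$ and put $\Phi=\sum_{j=1}^{J-1}\kappa_j$. Then $\Delta\Phi=\rho_J-\rho_1$ and $\|\nabla\Phi\|_1\le c$. Convolution with $\partial_i\partial_l\Phi$ has the Fourier multiplier $\xi_i\xi_l|\xi|^{-2}(\hat\rho_J-\hat\rho_1)$. Hence
\begin{equation}\label{eq:multiplier}
\text{convolution with $\nabla^2\Phi$ is bounded on $\Le^2(\R^3)$ and $\Ho^1(\R^3)$, uniformly in $J$.}
\end{equation}
With $g=\Phi*\mu$ we have
\begin{equation}\label{eq:increment}
X_J-X_1=\int\zeta\,\Delta g\,\tr\gamma\dif x=\int\zeta\,Z:\gamma\dif x+\int\zeta\,\nabla^2g:\gamma\dif x,\qquad Z=(\Delta g)I-\nabla^2g .
\end{equation}

\emph{Step 3. Compatibility.} The field $Z$ is symmetric and divergence-free. By \eqref{eq:multiplier} and the Sobolev embedding, $\|Z\|_2+\|Z\|_3\le c_\delta S$. Since $\gamma=\E v-e$, we get
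\begin{equation}\label{eq:step3}
\Big|\int\zeta\,Z:\gamma\dif x\Big|=\Big|\int Z:(v\otimes\nabla\zeta+\zeta e)\dif x\Big|\le c_\delta SM .
\end{equation}

\emph{Step 4. Equilibrium.} Write $L(x)=L(\gamma(x))$ and
\[
m(s(y))\,\gamma(x)=s(y)L(x)+\mathcal R(x,y).
\]
For $x\in\spt\zeta$, this leads to
\[
\nabla^2g(x):\gamma(x)=(\partial_i\partial_l\Phi*s_{ip})(x)\,L_{pl}(x)+\int\nabla^2\Phi(x-y):\mathcal R(x,y)\dif y\;=:\;\mathrm I(x)+\mathrm{II}(x).
\]
Since $s=\sigma-\eps\gamma$ and $\partial_i\sigma_{ip}=-f_p$, we have on $\spt\zeta$
\[
\partial_i\partial_l\Phi*s_{ip}=-\partial_l\Phi*f_p-\eps\,\partial_i\partial_l\Phi*(\chi\gamma_{ip}).
\]
Using $|L|\le c|\gamma|$, $\|\nabla\Phi\|_1\le c$ and \eqref{eq:multiplier}, we conclude that
\begin{equation}\label{eq:step4a}
\int\zeta\,|\mathrm I|\dif x\le c\|f\|_\infty\|\gamma\|_1+c\eps\|\gamma\|_2^2\le c\,\Theta .
\end{equation}
Next, \eqref{eq:factor} and \eqref{eq:dilatancy} give
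\[
|\mathcal R(x,y)|\le c\big(m(s(y))\tr\gamma(x)\big)^{1/2}\big(-s(y):\gamma(x)\big)^{1/2}.
\]
By \eqref{eq:kappa}, $|\nabla^2\Phi|\le c\sum_{j\ge0}\rho_j$. For each $j$ we apply the Cauchy--Schwarz inequality with respect to the measure $\zeta(x)\rho_j(x-y)\dif x\dif y$. Together with \eqref{eq:defect}, this yields
\begin{equation}\label{eq:step4b}
\int\zeta\,|\mathrm{II}|\dif x\le c\sum_{j\ge0}X_j^{1/2}\Big(-\int\zeta\,(\rho_j*s):\gamma\dif x\Big)^{1/2}\le c_\delta\,(X^*\Theta)^{1/2}\sum_{j\ge0}r_j^{1/4}.
\end{equation}
The last series converges. We insert \eqref{eq:step3}--\eqref{eq:step4b} into \eqref{eq:increment} and take the supremum over $J$ to find
\[
X^*\le c_\delta\Theta+c_\delta(X^*\Theta)^{1/2}.
\]
As $X^*$ is finite, $X^*\le c_\delta\Theta$. Finally, $|\sigma|\le c\,m(s)+\eps|\gamma|$. By \eqref{eq:dilatancy} and Young's convolution inequality, the left-hand side of \eqref{eq:bulk} is therefore at most $cX_j+\eps\|\gamma\|_2^2$. This proves \eqref{eq:bulk} under \ref{K1}.

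\emph{Step 5. Cones satisfying \ref{K2}.} Consider the Oseen tensor
\[
O(z)=|z|^{-1}\big(I+|z|^{-2}z\otimes z\big).
\]
It belongs to $\Le^2_\loc(\R^3)$ and is divergence-free in the sense of distributions. The eigenvalues of $|z|O(z)$ are $2,1,1$. By \ref{K2} and isotropy, there is $\theta>0$ such that $K$ contains the closed ball of radius $\theta$ about $-|z|O(z)$ for every $z\ne0$. Hence $O(z):\gamma\ge\theta|\gamma|/|z|$ for all $\gamma\in K^\circ$.

Let $y\in\spt\zeta$. Then $|x-y|\ge\delta/2$ for $x\in\spt\nabla\chi$, and so
\[
\theta\int\frac{\chi(x)|\gamma(x)|}{|x-y|}\dif x\le\int\chi\,O(x-y):(\E v-e)\dif x=-\int O(x-y):(v\otimes\nabla\chi+\chi e)\dif x\le c_\delta M .
\]
As $\zeta\le\chi$, the function $\omega=\zeta|\gamma|$ satisfies
\[
\|\omega\|_{\dot\Ho^{-1}(\R^3)}^2=\frac1{4\pi}\iint\frac{\omega(x)\omega(y)}{|x-y|}\dif x\dif y\le c_\delta M^2 .
\]
The left-hand side of \eqref{eq:bulk} equals $\int(\rho_j*|\chi\sigma|)\,\omega\dif x$. It is thus bounded by $\|\nabla(\chi\sigma)\|_2\|\omega\|_{\dot\Ho^{-1}}\le c_\delta SM$, which finishes the proof.
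\end{proof}

\begin{remark}
The qualitative assumption $v\in\Ho^1$ only serves to justify the integrations by parts; no norm of $\nabla v$ enters $\Theta$. The integration by parts in Step 1 is the one behind the stress--strain pairings of Anzellotti and Kohn \& Temam, see \cite{Temam}. Steps 3 and 4 are in the spirit of the div--curl lemma of Murat and Tartar. Step 5 belongs to the circle of ideas in which a differential constraint and a cone constraint together improve integrability, see \cite{GRS}.
\end{remark}

\section{Variational solutions and regularity of the stress}\label{sec:main}

\subsection{Variational solutions and main result}
Let $\Omega$, $\Gamma$ and $V$ be as in Lemma \ref{lem:known}. Let $\A\colon\Sy\to\Sy$ be linear, symmetric and positive definite. Let $\mathcal K=aI+K$ with $a\in\R$ and an admissible cone $K$. The self-equilibrated stresses form the closed subspace
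\[
Y=\Big\{\tau\in\Le^2(\Omega;\Sy)\colon\int_\Omega\tau:\E\varphi\dif x=0\text{ for all }\varphi\in V\Big\}.
\]
The displacement on $\Gamma$ is prescribed by a map $w$. The loads are prescribed by a stress field $\varrho$: the body force is $f=-\di\varrho$, and the traction on $\partial\Omega\setminus\Gamma$ is that of $\varrho$. The admissible stresses at time $t$ are
\[
\Sigma(t)=\{\tau\in\varrho(t)+Y\colon\tau\in\mathcal K\text{ a.e.\ in }\Omega\}.
\]
We impose the following hypotheses.
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $w\in\Ho^1(0,T;\Ho^1(\Omega))$, $\varrho\in\Ho^1(0,T;\Le^2(\Omega))$, and $t\mapsto\|\dot\varrho(t)\|_\infty$ belongs to $\Le^2(0,T)$.
\item\label{H2} \emph{Safe load condition:} There is $\alpha>0$ such that, for all $t$ and a.e.\ $x$, we have $\varrho(t,x)+\xi\in\mathcal K$ whenever $\xi\in\Sy$ and $|\xi|\le\alpha$.
\item\label{H3} $\sigma_0\in\Sigma(0)\cap\Ho^1_\loc(\Omega)$ and $f\in\Le^\infty(0,T;\So^{1,\infty}_\loc(\Omega))$.
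\end{enumerate}
We use the classical stress formulation of \eqref{eq:PR}; see \cite{DL,Suquet} and \cite[Section 6]{DDM}.

\begin{definition}[Variational solutions]\label{def:sol}
A map $\sigma\in\Ho^1(0,T;\Le^2(\Omega;\Sy))$ is a \emph{variational solution} if $\sigma(0)=\sigma_0$, $\sigma(t)\in\Sigma(t)$ for a.e.\ $t$, and
\begin{equation}\label{eq:VI}
\int_0^T\!\!\int_\Omega(\A\dot\sigma-\E\dot w):(\tau-\sigma)\dif x\dif t\ge0
\end{equation}
for all $\tau\in\Le^2(0,T;\Le^2(\Omega;\Sy))$ with $\tau(t)\in\Sigma(t)$ for a.e.\ $t$.
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
Assume \ref{H1}--\ref{H3}. Then there is exactly one variational solution $\sigma$, and
\[
\sup_{0\le t\le T}\|\sigma(t)\|_{\Ho^1(\Omega')}<\infty\qquad\text{for every open set }\Omega'\Subset\Omega .
\]
In particular, this holds for the criteria \eqref{eq:MC} and \eqref{eq:DP} with any $0<\phi<\frac\pi2$ and any $\beta>0$.
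\end{theorem}

Subtracting $aI$ from $\sigma$, $\sigma_0$, $\varrho$ and $\tau$ changes neither \eqref{eq:VI} nor $f$. We therefore assume from now on that $\mathcal K=K$. Constants may now also depend on the data.

\subsection{Viscous approximation and the singular limit}
The next two lemmas follow the Perzyna approximation as used in \cite{Suquet,Loe,BM}. We include the short proofs.

\begin{lemma}[A priori estimates]\label{lem:apriori}
For $0<\eps<1$, there are $\sigma_\eps\in\Ho^1(0,T;\Le^2(\Omega))$ and $v_\eps\in\Le^2(0,T;\Ho^1(\Omega))$ such that $\sigma_\eps(0)=\sigma_0$ and, with $\gamma_\eps=\Lambda_\eps(\sigma_\eps)$,
\begin{equation}\label{eq:perzyna}
\E v_\eps=\A\dot\sigma_\eps+\gamma_\eps,\qquad\sigma_\eps-\varrho\in Y,\qquad v_\eps-\dot w\in V\qquad\text{for a.e. }t.
\end{equation}
Moreover,
\begin{equation}\label{eq:apriori}
\sup_t\|\sigma_\eps\|_2+\int_0^T\Big(\|\dot\sigma_\eps\|_2^2+\|\gamma_\eps\|_1^2+\|v_\eps\|_{3/2}^2+\eps\|\gamma_\eps\|_2^2\Big)\dif t\le c .
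\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\eps$. The requirement
\begin{equation}\label{eq:ode}
\int_\Omega(\A\dot\sigma+\Lambda_\eps(\sigma)-\E\dot w):\tau\dif x=0\qquad\text{for all }\tau\in Y
\end{equation}
is an ordinary differential equation for $\sigma-\varrho$ in the Hilbert space $Y$. Its nonlinearity is globally Lipschitz, so it has a unique solution with $\sigma(0)=\sigma_0$. By Lemma \ref{lem:known}(a), $\E(V)$ is closed in $\Le^2$, and hence equals $Y^\perp$. This gives $v$.

By \ref{H2} and \eqref{eq:moreau}, $\gamma:(\sigma-\varrho)\ge\eps|\gamma|^2+\alpha|\gamma|$. Choosing $\tau=\sigma-\varrho$ in \eqref{eq:ode}, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\A(\sigma-\varrho):(\sigma-\varrho)\dif x+\eps\|\gamma\|_2^2+\alpha\|\gamma\|_1\le\int_\Omega(\E\dot w-\A\dot\varrho):(\sigma-\varrho)\dif x .
\]
By Gronwall's lemma, $\sup_t\|\sigma-\varrho\|_2\le c$. The same inequality then shows that, for a.e.\ $t$,
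\begin{equation}\label{eq:pointwise}
\eps\|\gamma\|_2^2+\alpha\|\gamma\|_1\le c\big(\|\dot\sigma\|_2+\|\E\dot w\|_2\big).
\end{equation}
The choice $\tau=\dot\sigma-\dot\varrho$ gives
\[
\int_\Omega\A\dot\sigma:\dot\sigma\dif x+\frac\eps2\frac{\mathrm d}{\mathrm dt}\|\gamma\|_2^2\le\int_\Omega\big(\A\dot\sigma:\dot\varrho+\E\dot w:(\dot\sigma-\dot\varrho)\big)\dif x+\|\dot\varrho\|_\infty\|\gamma\|_1 .
\]
We insert \eqref{eq:pointwise}, apply Young's inequality and integrate in time, noting that $\gamma(0)=0$. This bounds $\dot\sigma$ in $\Le^2(0,T;\Le^2)$. The remaining bounds follow from \eqref{eq:pointwise} and Lemma \ref{lem:known}(a).
\end{proof}

\begin{lemma}[Singular limit]\label{lem:limit}
There is exactly one variational solution $\sigma$. As $\eps\searrow0$, $\sigma_\eps\rightharpoonup\sigma$ weakly in $\Ho^1(0,T;\Le^2(\Omega))$. In particular, $\sigma_\eps(t)\rightharpoonup\sigma(t)$ weakly in $\Le^2(\Omega)$ for every $t$.
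\end{lemma}

\begin{proof}
Let $\sigma$ be a weak limit of a subsequence. Then $\sigma(0)=\sigma_0$ and $\sigma(t)\in\varrho(t)+Y$. By \eqref{eq:apriori}, $\dist(\sigma_\eps,K)=\eps|\gamma_\eps|\to0$ in $\Le^2((0,T)\times\Omega)$. As $K$ is closed and convex, $\sigma\in K$ a.e. For $\tau$ as in Definition \ref{def:sol}, \eqref{eq:ode} gives
\[
\int_0^T\!\!\int_\Omega(\A\dot\sigma_\eps-\E\dot w):(\tau-\sigma_\eps)\dif x\dif t=\int_0^T\!\!\int_\Omega\gamma_\eps:(\sigma_\eps-\tau)\dif x\dif t\ge0 .
\]
The only term on the left which is not linear in $\sigma_\eps$ is
\[
-\frac12\int_\Omega\big(\A\sigma_\eps(T):\sigma_\eps(T)-\A\sigma_0:\sigma_0\big)\dif x ,
\]
and it is weakly upper semicontinuous. Hence \eqref{eq:VI} holds.

Given two solutions $\sigma^1$ and $\sigma^2$, test each with the other one on $(0,t)$ and with itself on $(t,T)$. Adding the inequalities yields $\int_\Omega\A(\sigma^1-\sigma^2)(t):(\sigma^1-\sigma^2)(t)\dif x\le0$. This proves uniqueness, and therefore convergence of the whole family.
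\end{proof}

\subsection{Uniform second order estimates}
We first differentiate the viscous system for fixed $\eps$.

\begin{lemma}\label{lem:diff}
For fixed $\eps$, we have $\sup_t\|\sigma_\eps(t)\|_{\Ho^1(\Omega')}<\infty$ for all $\Omega'\Subset\Omega$. If $\eta\in\mathrm C_c^\infty(\Omega)$ and $\psi=\eta^2$, then for all $t\in[0,T]$, with the index $\eps$ omitted,
\begin{equation}\label{eq:bochner}
\frac12\Big[\int_\Omega\psi\,\A\partial_k\sigma:\partial_k\sigma\dif x\Big]_0^t=\int_0^t\!\!\int_\Omega\Big(\psi\,\partial_kf\cdot\partial_kv-\partial_k\sigma_{ij}\,\partial_kv_i\,\partial_j\psi-\psi\,\partial_k\sigma:\partial_k\gamma\Big)\dif x\dif t'.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a difference quotient in direction $e_k$ with small step. Apply $D$ to the first equation in \eqref{eq:perzyna}, multiply by $\psi D\sigma$ and use $\di\sigma=-f$. This gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\psi\,\A D\sigma:D\sigma\dif x+\int_\Omega\psi\,D\sigma:D\gamma\dif x=\int_\Omega\big(\psi\,Df\cdot Dv-D\sigma:(Dv\otimes\nabla\psi)\big)\dif x .
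\]
By monotonicity, $D\sigma:D\gamma\ge0$. The right-hand side is at most $c(\eta)\|\nabla v\|_2(1+\|\eta D\sigma\|_2)$. Gronwall's lemma and \ref{H3} thus bound $\sup_t\|\eta D\sigma\|_2$ by a constant that depends on $\eps$ but not on the step. This is the first assertion.

As $\Lambda_\eps$ is Lipschitz, the same assertion holds for $\gamma$. For a.e.\ time, the difference quotients of $\sigma$, $\gamma$, $v$ and $f$ therefore converge strongly in $\Le^2_\loc(\Omega)$, and those of $\sigma$ do so for every time. We integrate in time, pass to the limit by dominated convergence and sum over $k$ to obtain \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are contained in Lemma \ref{lem:limit}. Fix a ball $B_{2R_0}\Subset\Omega$ with $R_0\le1$. For $R_0\le r\le2R_0$, put
\[
G(r)=\sup_{0\le t\le T}\int_{B_r}|\nabla\sigma_\eps(t)|^2\dif x .
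\]
By Lemma \ref{lem:diff}, $G$ is bounded. Let $R_0\le r<R\le2R_0$, $\delta=R-r$ and $r'=\frac12(r+R)$. Choose $\eta\in\mathrm C_c^\infty(B_{r'};[0,1])$ with $\eta=1$ on $B_r$ and $|\nabla^l\eta|\le c\delta^{-l}$ for $l\le3$, and put $\psi=\eta^2$.

We omit the index $\eps$ and put $e=\A\dot\sigma$. For a.e.\ $t$, let $S$, $M$ and $\Theta$ be the quantities \eqref{eq:Theta} on $B_R$. Theorem \ref{thm:bulk}, applied to $B_{r'}\subset B_R$, gives
\begin{equation}\label{eq:use}
\int_{B_{r'}}|\sigma||\gamma|\dif x\le c_\delta\Theta .
\end{equation}
We claim that the inner integral on the right-hand side of \eqref{eq:bochner} is at most $c_\delta\Theta$. Following \cite{FS,BF}, we substitute $\partial_kv_i=2(\E v)_{ik}-\partial_iv_k$. The integral then splits into $\mathrm I_1+\mathrm I_2+\mathrm I_3+\mathrm I_4$, where
\begin{align*}
\mathrm I_1&=\int\psi\,\partial_kf_i\,\big(2(\E v)_{ik}-\partial_iv_k\big)\dif x,&
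\mathrm I_2&=-2\int e_{ik}\,\partial_k\sigma_{ij}\,\partial_j\psi\dif x,\\
\mathrm I_3&=-\int\big(2\gamma_{ik}\,\partial_k\sigma_{ij}\,\partial_j\psi+\psi\,\partial_k\sigma:\partial_k\gamma\big)\dif x,&
\mathrm I_4&=\int\partial_k\sigma_{ij}\,\partial_iv_k\,\partial_j\psi\dif x .
\end{align*}
The two integration by parts formulas below are first derived for smooth fields. They extend to $\Ho^1$-fields by density.
\begin{itemize}
\item On $\mathrm I_1$. Integrating by parts twice, we find
\[
\int\psi\,\partial_kf_i\,\partial_iv_k\dif x=\int\big(\di f\,(\psi\di v+v\cdot\nabla\psi)-\partial_kf_i\,v_k\,\partial_i\psi\big)\dif x .
\]
Hence $|\mathrm I_1|\le c_\delta\|\nabla f\|_\infty(\|\E v\|_1+\|v\|_1)\le c_\delta SM$.

\item On $\mathrm I_2$. By the Cauchy--Schwarz inequality, $|\mathrm I_2|\le c_\delta SM$.

\item On $\mathrm I_3$. Where $\eta>0$, we use Lemma \ref{lem:rot} with $\xi=-\nabla\eta/\eta$ and multiply by $\eta^2$. The result is
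\[
-2\gamma_{ik}\,\partial_k\sigma_{ij}\,\partial_j\psi-\psi\,\partial_k\sigma:\partial_k\gamma\le16|\nabla\eta|^2|\sigma||\gamma|+2\gamma\nabla\psi\cdot f .
\]
This inequality is trivial where $\eta=0$. By \eqref{eq:use}, $\mathrm I_3\le c_\delta\Theta$.

\item On $\mathrm I_4$. We integrate by parts in $x_i$ and then in $x_k$. Since $\di\sigma=-f$,
\[
\mathrm I_4=\int\Big(-f\cdot\big(\di v\,\nabla\psi+\nabla^2\psi\,v\big)+(\sigma:\nabla^2\psi)\di v+\sigma_{ij}\,v_k\,\partial_i\partial_j\partial_k\psi\Big)\dif x .
\]
Here $\di v=\tr e+\tr\gamma$. Moreover, $\|\sigma\|_3\le cS$ on $B_R$. Thus
\[
|\mathrm I_4|\le c_\delta SM+c_\delta\int_{B_{r'}}|\sigma||\gamma|\dif x\le c_\delta\Theta .
\]
\end{itemize}
This proves the claim. By \eqref{eq:apriori} and \ref{H3},
\[
S\le c+G(R)^{1/2}\quad\text{for a.e. }t,\qquad\int_0^T\big(M+\eps\|\gamma\|_2^2\big)\dif t\le c .
\]
Consequently, \eqref{eq:bochner} and Young's inequality give
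\[
G(r)\le c\|\nabla\sigma_0\|_{\Le^2(B_{2R_0})}^2+c_\delta\big(1+G(R)^{1/2}\big)\le\tfrac12G(R)+C(R-r)^{-\ell},
\]
where $C$ and $\ell$ are independent of $\eps$, $r$ and $R$. By Lemma \ref{lem:known}(d), $G(R_0)$ is bounded independently of $\eps$. A finite covering now yields
\begin{equation}\label{eq:uniform}
\sup_{0<\eps<1}\ \sup_{0\le t\le T}\|\sigma_\eps(t)\|_{\Ho^1(\Omega')}<\infty\qquad\text{for all }\Omega'\Subset\Omega .
\end{equation}
The theorem follows from Lemma \ref{lem:limit} and weak lower semicontinuity. Its last assertion is a consequence of Proposition \ref{prop:examples}.
\end{proof}

\section{The flow rule for measures}\label{sec:flow}

The velocity does not appear in Definition \ref{def:sol}. We now recover it, and show that the bulk integrals of Section \ref{sec:bulk} identify the flow rule in the limit. For pointwise flow rules in the pressure insensitive and in the planar case, see \cite{DDM,BGM} and \cite{BM}, respectively.

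\begin{theorem}[Pointwise flow rule]\label{thm:flow}
In the situation of Theorem \ref{thm:main}, let $v$ be any weak limit point of $(v_\eps)$ in $\Le^2(0,T;\Le^{3/2}(\Omega))$ as $\eps\searrow0$. For a.e.\ $t$, we have $v(t)\in\BD(\Omega)$, and the measure $q(t)=\E v(t)-\A\dot\sigma(t)\mathscr L^3$ satisfies
\[
\frac{\mathrm dq(t)}{\mathrm d|q(t)|}(x)\in N_{\mathcal K}\big(\sigma^*(t,x)\big)\qquad\text{for $|q(t)|$-a.e. }x\in\Omega .
\]
Moreover, $\int_0^T\!\int_{\Omega'}|\sigma^*(t)|\dif|q(t)|\dif t<\infty$ for all $\Omega'\Subset\Omega$.
\end{theorem}

\begin{proof}
As before, $\mathcal K=K$. By \eqref{eq:apriori}, $(\gamma_\eps)$ is bounded in the dual of $\Le^2(0,T;\mathrm C_0(\Omega;\Sy))$. Along a subsequence it converges weakly*, and \eqref{eq:perzyna} identifies the limit as $q$. In particular, $v(t)\in\BD(\Omega)$ for a.e.\ $t$. Testing with non-negative multiples of the elements of a countable dense subset of $K$, we see that $\mathrm dq(t)/\mathrm d|q(t)|\in K^\circ$ holds $|q(t)|$-a.e., for a.e.\ $t$.

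Fix $B_{2R_0}\Subset\Omega$ with $R_0\le1$, and apply Theorem \ref{thm:bulk} with $r=R_0$ and $R=2R_0$. By \eqref{eq:apriori} and \eqref{eq:uniform}, $\int_0^T\Theta\dif t\le c$. For fixed $j$, the maps $\rho_j*\sigma_\eps$ are equicontinuous on $[0,T]\times\spt\zeta$. They converge pointwise by Lemma \ref{lem:limit}, and hence uniformly, to $\rho_j*\sigma$. Furthermore,
\[
\int_0^T\!\!\int\zeta\,\big|\rho_j*(\sigma_\eps-\Pi_K\sigma_\eps)\big|\,|\gamma_\eps|\dif x\dif t\le c\,\eps\,r_j^{-3}\int_0^T\|\gamma_\eps\|_1^2\dif t\longrightarrow0 .
\]
We integrate \eqref{eq:defect} and \eqref{eq:bulk} in time and let $\eps\searrow0$. This gives, for all $j$,
\begin{equation}\label{eq:limitbounds}
-\int_0^T\!\!\int\zeta\,(\rho_j*\sigma):\mathrm dq\dif t\le c\,r_j^{1/2},\qquad\int_0^T\!\!\int\zeta\,|\rho_j*\sigma|\dif(\tr q)\dif t\le c .
\end{equation}

By Theorem \ref{thm:main} and Lemma \ref{lem:known}(b),(c), for a.e.\ $t$ we have $\rho_j*\sigma(t)\to\sigma^*(t)\in K$ at $|q(t)|$-a.e.\ point of $\spt\zeta$. The integrands in \eqref{eq:limitbounds} are non-negative, because $\rho_j*\sigma\in K$. Fatou's lemma and the first inequality thus show that
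\[
\sigma^*(t):\frac{\mathrm dq(t)}{\mathrm d|q(t)|}=0\qquad|q(t)|\text{-a.e.\ in $B_{R_0}$, for a.e. }t .
\]
This is the flow rule. Fatou's lemma, the second inequality and \eqref{eq:dilatancy} give the integrability of $\sigma^*$ on $B_{R_0}$. Covering $\Omega$ by countably many such balls concludes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
By isotropy, $\dist(e^{hW}\sigma e^{-hW},K)$ is independent of $h$ for every skew-symmetric $W$. Differentiating at $h=0$ gives $\gamma:[W,\sigma]=\tr(W[\sigma,\gamma])=0$. As $[\sigma,\gamma]$ is skew-symmetric, it follows that $[\sigma,\gamma]=0$. Isotropy also implies $\Lambda_\eps(Q\sigma Q^\top)=Q\Lambda_\eps(\sigma)Q^\top$ for $Q\in\mathrm O(3)$.

Both $\sigma$ and $\gamma$ belong to $\Ho^1_\loc$. Along a suitable sequence $h\searrow0$, their difference quotients in direction $e_k$ therefore converge a.e.\ to $X_k=\partial_k\sigma$ and $Y_k=\partial_k\gamma$. Fix a point $x$ at which this holds for $k=1,2,3$. We do not sum over $k$ until this is stated.

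Differentiating $[\sigma,\gamma]=0$ gives $[\sigma,Y_k]=[\gamma,X_k]$. Hence, for every skew-symmetric $W$,
\begin{equation}\label{eq:symmetry}
Y_k:[W,\sigma]=\tr(W[\sigma,Y_k])=\tr(W[\gamma,X_k])=X_k:[W,\gamma].
\end{equation}
Now apply the monotonicity of $\Lambda_\eps$ to the matrices $\sigma(x+he_k)$ and $e^{hW}\sigma(x)e^{-hW}$. Dividing by $h^2$ and letting $h\searrow0$, we obtain
\[
(X_k-[W,\sigma]):(Y_k-[W,\gamma])\ge0 .
\]
In view of \eqref{eq:symmetry}, this implies
\begin{equation}\label{eq:rotk}
2X_k:[W,\gamma]\le X_k:Y_k+4|W|^2|\sigma||\gamma| .
\end{equation}
Choose $W=W_k=\xi\otimes e_k-e_k\otimes\xi$. Then $\sum_k|W_k|^2=4|\xi|^2$, and
\[
X_k:[W_k,\gamma]=2\tr(X_kW_k\gamma)=2\big(e_k\cdot\gamma X_k\xi-\gamma\xi\cdot X_ke_k\big).
\]
Since $\sum_kX_ke_k=\di\sigma$, summing \eqref{eq:rotk} over $k$ proves the lemma.
\end{proof}

\begin{thebibliography}{BGM24}

\bibitem[ACD97]{ACD} L.~Ambrosio, A.~Coscia, G.~Dal Maso, Fine properties of functions with bounded deformation, \emph{Arch. Ration. Mech. Anal.} 139 (1997), 201--238.

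\bibitem[BGM24]{BGM} J.-F.~Babadjian, A.~Giacomini, M.~G.~Mora, Spatial regularity for general yield criteria in dynamic and quasi-static perfect plasticity, arXiv:2411.02167.

\bibitem[BM18]{BM} J.-F.~Babadjian, M.~G.~Mora, Stress regularity in quasi-static perfect plasticity with a pressure dependent yield criterion, \emph{J. Differential Equations} 264 (2018); arXiv:1701.04309.

\bibitem[BF96]{BF} A.~Bensoussan, J.~Frehse, Asymptotic behaviour of the time dependent Norton--Hoff law in plasticity theory and $H^1$ regularity, \emph{Comment. Math. Univ. Carolin.} 37 (1996), 285--304.

\bibitem[DDM06]{DDM} G.~Dal Maso, A.~DeSimone, M.~G.~Mora, Quasistatic evolution problems for linearly elastic--perfectly plastic materials, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 237--291.

\bibitem[Dem09]{Dem} A.~Demyanov, Regularity of stresses in Prandtl--Reuss perfect plasticity, \emph{Calc. Var. Partial Differential Equations} 34 (2009), 23--72.

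\bibitem[DGH25]{DGH} R.~Denk, F.~Gmeineder, M.~Hieber, On the singular limit in Hibler's sea ice model, arXiv preprint, November 2025.

\bibitem[DL76]{DL} G.~Duvaut, J.-L.~Lions, \emph{Inequalities in Mechanics and Physics}, Springer, 1976.

\bibitem[EG92]{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[FS00]{FS} M.~Fuchs, G.~Seregin, \emph{Variational Methods for Problems from Plasticity Theory and for Generalized Newtonian Fluids}, Lecture Notes in Mathematics 1749, Springer, 2000.

\bibitem[Giu03]{Giusti} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[GRS24]{GRS} A.~Guerra, B.~Rai\c{t}\u{a}, M.~Schrecker, Compensation phenomena for concentration effects via nonlinear elliptic estimates, \emph{Ars Inveniendi Analytica} (2024).

\bibitem[L\"ob]{Loe} D.~L\"obach, \emph{Interior stress regularity for the Prandtl Reuss and Hencky model of perfect plasticity using the Perzyna approximation}, Bonner Mathematische Schriften 386.

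\bibitem[Orn62]{Orn} D.~Ornstein, A non-inequality for differential operators in the $L_1$ norm, \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.

\bibitem[Ser93]{Ser} G.~A.~Seregin, On the differentiability properties of the stress tensor in the Coulomb--Mohr theory of plasticity, \emph{St. Petersburg Math. J.} 4 (1993).

\bibitem[Suq81]{Suquet} P.-M.~Suquet, Sur les \'equations de la plasticit\'e: existence et r\'egularit\'e des solutions, \emph{J. M\'ecanique} 20 (1981), 3--39.

\bibitem[Tem85]{Temam} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
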